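\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\bCP}{\overline{\mathbb{CP}}{}^2}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}{Problem}

\title{Monotonicity of Signed Untwisting Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A sequence of null-homologous twists that unties a knot produces a smooth slice disk with infinite cyclic group in a connected sum of complex projective planes. We prove a converse that preserves the number of twists of one chosen sign. It follows that the least number of positive twists needed to untie a knot is monotone under ribbon concordance, and so is the least number of negative twists. Signed Dehn surgery numbers are likewise monotone under ribbon homology cobordism. This is a signed form of a conjecture of Imori, Park and Taniguchi, whose unsigned form is not settled here.
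\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be an oriented knot in $S^3$ and let $c$ be an unknot in its complement with $lk(c,K)=0$. Surgery on $c$ with coefficient $\pm1$ returns $S^3$, and the image of $K$ is said to be obtained from $K$ by a \emph{null-homologous twist}, or simply a \emph{twist}. The twist is positive or negative according to the sign of the coefficient. If $c$ bounds a disk that meets $K$ twice, the twist is a crossing change. Thus every knot can be untied by twists, and the least number required is the untwisting number $tu(K)$ \cite{mathieu-domergue,ince}. The two signs can also be counted separately. Denote by $t_+(K)$ the least number of positive twists in a sequence that unties $K$, with no limit on the number of negative ones, and define $t_-(K)$ symmetrically. In particular, $t_+(K)=0$ exactly when negative twists suffice to untie $K$. If $u(K)$ is the unknotting number, then
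$$t_+(K)+t_-(K)\leq tu(K)\leq u(K).$$
Closed oriented 3--manifolds have parallel invariants. The Dehn surgery number $DS(Y)$ is the least number of components in a rational surgery diagram for $Y$. We write $DS_+(Y)$ for the least number of positive eigenvalues of the linking matrix of such a diagram, and $DS_-(Y)$ for the least number of negative ones, so that $DS_+(Y)+DS_-(Y)\leq DS(Y)$.\\

A smooth concordance in $I\times S^3$ from $J$ to $K$ is \emph{ribbon} if its height function is Morse and has no local maxima. Gordon \cite{gordon} introduced this relation, and Agol \cite{agol} proved that it is a partial order. The knot $J$ is expected to be the simpler of the two, and Zemke \cite{zemke} showed for instance that its genus is at most that of $K$. Similarly, a homology cobordism from $Y_0$ to $Y_1$ is ribbon if it is built on $Y_0$ using only 1-- and 2--handles \cite{dlvw}. Invariants defined by counting moves are hard to compare in this way, because the curves that untie $K$ may pass through the bands of the concordance and then give no instructions for untying $J$. This difficulty is present in both of the following problems.

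\begin{problem}[see 1.53 in \cite{K3}]\label{prob1} Which knot invariants are monotone under ribbon concordance?\end{problem}

\begin{problem}[Conjecture 1.4 in \cite{ipt}]\label{prob2} Show that $DS(Y_0)\leq DS(Y_1)$ whenever there is a ribbon homology cobordism from a homology sphere $Y_0$ to a homology sphere $Y_1$.\end{problem}

Signs have long been the way into such questions. Cochran--Lickorish \cite{cochran-lickorish} and Cochran--Gompf \cite{cochran-gompf} turned crossing changes of a single sign into definite 4--manifolds, to which Donaldson's theorem applies. Auckly \cite{auckly} obtained lower bounds for $DS$ by ruling out simply connected definite fillings, and Daemi--Liu--Miller Eismeier \cite{dlm} used indefinite ones. Imori--Park--Taniguchi \cite{ipt} brought this point of view to the two problems above. They showed that if $K$ is untied by twists of one sign and $J$ is ribbon concordant to $K$, then $J$ bounds a disk with infinite cyclic group in a definite 4--manifold \cite[Proposition 2.1]{ipt}, and they obstructed such disks with singular instantons. Their argument does not produce twists that untie $J$. Earlier ways of returning from a disk to a sequence of twists do not produce them either. Cochran--Tweedy \cite{cochran-tweedy} recover twists after changing the knot by a concordance; see also \cite[Section 2]{dklt}. Conway--Dai--Miller \cite{cdm} recover a crossing change from a locally flat disk with infinite cyclic group in $\CP$, but it leads to a knot with trivial Alexander polynomial, which need not be the unknot.\\

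In this article we show that the disk is the only obstruction. More precisely, $t_+(K)\leq p$ if and only if, for some $q$, the knot $K$ bounds a smooth disk with infinite cyclic group in $B^4\#p\,\bCP\#q\,\CP$ (Theorem \ref{main}). Consequently $t_+$ and $t_-$ are monotone under ribbon concordance, which answers Problem \ref{prob1} for these two invariants. We also prove the inequality of Problem \ref{prob2} for each of $DS_+$ and $DS_-$ (Corollary \ref{monotone}). The monotonicity of the unsigned numbers $u$, $tu$ and $DS$ remains open.

The method is to remove the 1-- and 3--handles from the exterior of the disk. Smale's procedure for doing so \cite[Section 8]{milnor} works in dimension four after connected sums with $S^2\times S^2$ \cite{quinn}, but each of those summands would cost a twist of either sign. Blow-ups of one sign will be used instead. Removing the handles in this way is elementary, and we claim no priority for that step. It only yields a surgery on some link, and the remaining task is to show that this link can be taken to be an unlink.\\

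\textbf{Outline:} Section \ref{sec::exteriors} cuts the exterior of an annulus into pieces that come from ribbon concordances and from twists. Section \ref{sec::blowups} shows how to cancel 1--handles after blowing up, and compares the framed links that result from two different cancellations. These tools are combined in Section \ref{sec::cobordisms} to decide which exteriors become traces of twists after blowing up. The results on $t_\pm$ and $DS_\pm$ are deduced in Section \ref{sec::proof}.

\section{Annuli and their exteriors}\label{sec::exteriors}

Manifolds are compact, oriented and smooth, and so are their submanifolds. The exterior of a knot $K\subset S^3$ is denoted by $E(K)$. For a framed link $\Lambda$ in a 3--manifold $N$, the result of surgery is $N_\Lambda$, and the \emph{trace} of $\Lambda$ is the union of $I\times N$ and the corresponding 2--handles. We use \cite{gompf-stipsicz} as a reference for handle calculus.

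A \emph{cobordism from $J$ to $K$} will mean a 4--manifold $Z$ with
$$\partial Z=-E(J)\cup (I\times T^2)\cup E(K),$$
where $I\times T^2$ joins the oriented meridians of the two knots. Its handle decompositions are taken relative to $E(J)$. With the opposite orientation it is a cobordism $-Z$ from $K$ to $J$, and $Z\cup Z'$ stands for $Z$ followed by $Z'$. We say that $Z$ is \emph{generated by $J$} if $\pi_1(E(J))\to\pi_1(Z)$ is onto, and similarly for $K$. The examples of interest are the exteriors of annuli from $J$ to $K$ in
$$X_{p,q}=(I\times S^3)\#p\,\CP\#q\,\bCP.$$
Such an annulus is \emph{null-homologous} if its intersection number with every class in $H_2(X_{p,q})$ is zero. The first homology of its exterior is always generated by the meridian, and it is infinite exactly when the annulus is null-homologous.\\

The curve that defines a twist of $K$ is a framed knot in $E(K)$ and so it has a trace. A \emph{twist cobordism of type $(p,q)$} is a cobordism obtained by stacking the traces of a sequence of twists, of which $p$ are positive and $q$ are negative. Let $U_{p,q}\subset S^3$ be the unlink with $p$ components of framing $+1$ and $q$ components of framing $-1$.

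\begin{lemma}\label{twist} A cobordism $Z$ from $J$ to $K$ is a twist cobordism of type $(p,q)$ if and only if $H_1(Z)\cong\Z$ and $Z$ is the trace of a framed link $L\subset E(J)$ that can be changed into $U_{p,q}$ by isotopies and handle slides in $S^3$. In that case $L$ can be chosen isotopic in $S^3$ to $U_{p,q}$.
\end{lemma}

\begin{proof}
Let $Z$ be a twist cobordism. Each of its handles is attached along a null-homologous curve, so $H_1(Z)\cong\Z$. Push all the attaching circles down to a link $L=c_1\cup\dots\cup c_{p+q}$ in $E(J)$, and regard it in $S^3$. Suppose that $c_1,\dots,c_{j-1}$ have been slid to an unlink. In the 3--sphere obtained by surgery on them, $c_j$ is a $\pm1$-framed unknot, and so an isotopy takes it to a small unknot split from the previous components. In $S^3$ this isotopy is a sequence of isotopies and slides over $c_1,\dots,c_{j-1}$. By induction $L$ can be changed into $U_{p,q}$.

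Conversely, let $L$ be as in the statement. Postpone all the isotopies until after the slides. The band of each slide can be made thin and then moved off $J$, so the slides can be performed in $E(J)$, where they do not change $Z$. We may therefore assume that $L$ is isotopic in $S^3$ to $U_{p,q}$. Now attach the handles one at a time. Since the components of $L$ bound disjoint disks in $S^3$, each handle is attached along a $\pm1$-framed unknot in a 3--sphere. That unknot is null-homologous in $Z$, while the meridian has infinite order in $H_1(Z)$. Hence its linking number with the knot is zero.
\end{proof}

It follows that a twist cobordism $Z$ of type $(p,q)$ is the exterior of a null-homologous annulus in $X_{p,q}$. As it has only 2--handles, it is generated by each of its two ends. The dual of a $\pm1$-framed unknot is a $\mp1$-framed unknot, and so $-Z$ is a twist cobordism of type $(q,p)$.\\

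We turn to ribbon concordances. Attach $k$ 1--handles to $I\times S^3$, call the new boundary component $M\cong\#_kS^1\times S^2$, and let $S=S_1\cup\dots\cup S_k\subset M$ be the union of the belt spheres. A link $\beta_1\cup\dots\cup\beta_k$ is \emph{dual} to $S$ if each $\beta_i$ meets $S$ transversely in a single point, and this point lies on $S_i$. A framed link $\beta\subset M$ is \emph{cancelling} if it is isotopic in $M$ to a link dual to $S$. There is no condition on the framing.

If $\beta$ is cancelling, then $M_\beta\cong S^3$. Also, $\beta$ is dual to a system of spheres isotopic to $S$, and puncturing these spheres along $\beta$ gives the following property.
\begin{enumerate}[label=$(\ast)$]
\item The meridians of $\beta$ bound disjoint disks in $M_\beta$. These disks induce the same framings as the meridional disks in $M$.
\end{enumerate}
A \emph{ribbon block} from $J$ to $K$ is a cobordism obtained from $I\times E(J)$ by attaching $k$ 1--handles, and then 2--handles along a link $\beta\subset M\setminus J$ that is cancelling in $M$. The isotopy that makes $\beta$ dual to $S$ may cross $J$, which is why $K$ can differ from $J$. A ribbon block is a homology cobordism because its handles cancel algebraically.

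\begin{proposition}\label{ribbon} The exterior of a ribbon concordance from $J$ to $K$ is a ribbon block.
\end{proposition}

\begin{proof}
The concordance is described by an unlink $O_1\cup\dots\cup O_k$ split from $J$, together with $k$ disjoint bands that join these $k+1$ circles in the pattern of a tree. Sliding the feet of the bands along one another is an isotopy of the concordance, so we can arrange that the $i$-th band joins $O_i$ to $J$. By \cite[Section 6.2]{gompf-stipsicz}, the exterior has a 1--handle for each $O_i$ and a 2--handle for each band. In this description $M$ is the 0--surgery on the unlink, $S_i$ is a capped-off spanning disk for $O_i$, and $\beta_i$ is the band sum of a meridian of $O_i$ and a meridian of $J$ along the core of the $i$-th band. Once $J$ is erased, the curves $\beta_i$ retract along these disjoint cores to meridians of the $O_i$, which form a link dual to $S$.
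\end{proof}

The next statement is the familiar normal form for a surface, written in terms of exteriors. Compare \cite{cochran-tweedy,hkm} and \cite[Section 2]{dklt}.

\begin{proposition}\label{normal} The exterior of a null-homologous annulus $A\subset X_{p,q}$ from $J$ to $J'$ has a decomposition $R\cup T\cup(-R')$. Here $R$ is a ribbon block from $J$ to a knot $K$, $R'$ is a ribbon block from $J'$ to a knot $K'$, and $T$ is a twist cobordism of type $(p,q)$ from $K$ to $K'$.
\end{proposition}

\begin{proof}
View $X_{p,q}$ as the trace of $U_{p,q}$, with a Morse function whose critical points all lie at one level. After a small isotopy, $A$ misses these points and the function is Morse on $A$. Move the $k$ minima of $A$ to the bottom and its $l$ maxima to the top. In a regular level a saddle of $A$ is recorded by a thin band and a 2--handle by a circle, and all of these can be made disjoint. Thus the saddles can be placed in any order, and each of them on either side of the critical level.

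Since $A$ is an annulus there are $k+l$ saddles, and $k$ of them join $J$ and the $k$ new circles into a knot $K$. Place these below the critical level and the other $l$ above it. The lower part of $A$ is now a ribbon concordance from $J$ to $K$. The upper part joins a knot $K'$ to a link of $l+1$ components with $l$ saddles, so read downwards it is a ribbon concordance from $J'$ to $K'$. Proposition \ref{ribbon} applies to both. The linking numbers of $K$ with the components of $U_{p,q}$ are, up to sign, intersection numbers of $A$ with classes in $H_2(X_{p,q})$. They vanish, and so the middle piece is a twist cobordism by Lemma \ref{twist}.
\end{proof}

\section{Blowing up}\label{sec::blowups}

Let $\Lambda$ be a framed link in a 3--manifold and let $\Delta$ be an embedded disk transverse to it, with $\partial\Delta$ disjoint from $\Lambda$. To \emph{blow up} along $\Delta$ is to give the framed strands through $\Delta$ a full left-handed twist and to add $\partial\Delta$ to the link with framing $-1$. This amounts to adding a split $-1$-framed unknot and sliding the strands over it, so it changes the trace by a connected sum with $\bCP$ \cite{fenn-rourke}, \cite[Section 5.1]{gompf-stipsicz}. The disk is allowed to miss $\Lambda$.

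For framed links in $S^3$, write $L\approx L'$ if they are related by isotopies and handle slides after some number of split $-1$-framed unknots is added to each. This is an equivalence relation, and blowing up does not change the class of a link.

Much of what follows rests on the standard fact that \emph{any} crossing of a link can be changed by blowing up along a small disk that meets each of the two strands once. Indeed, a crossing is a right-handed half twist when read either vertically or horizontally, and a full left-handed twist in that direction reverses it. The effect on the framings will not matter.

\begin{proposition}\label{dual} Let $N_0$ be a connected 3--manifold. Attach 1--handles to $I\times N_0$, with new end $N$ and belt spheres $S\subset N$, and let $Z$ be the result of further attaching 2--handles along $\Lambda\subset N$. If $\pi_1(N_0)\to\pi_1(Z)$ is onto, then $\Lambda$ can be enlarged to a framed link $\Lambda'$ such that $\Lambda'\setminus\Lambda$ contains a sublink $e$ dual to $S$. The enlargement uses only isotopies of $N$, slides of new components, and blow-ups along disks disjoint from the original components.

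In particular, $Z\#n\,\bCP$ is the trace of a framed link in $N_0$ for some $n$.
\end{proposition}

\begin{proof}
We have $\pi_1(N\setminus S)=\pi_1(N_0)$ and $\pi_1(Z)=\pi_1(N)/\langle\langle\Lambda\rangle\rangle$. For each $i$ take a based loop in $N$ that crosses $S_i$ once and misses the other spheres. By hypothesis, its product with a suitable loop in $N\setminus S$ is trivial in $\pi_1(Z)$. A perturbation of these products is a link $\gamma$ dual to $S$, and each $\gamma_i$ is homotopic to a product of conjugates of components of $\Lambda$ and their inverses.

For each $i$ add a split $-1$-framed unknot, and slide it over the components of $\Lambda$ as this product prescribes. The new components form a link $e$ homotopic in $N$ to $\gamma$. A generic homotopy changes $e$ into $\gamma$ by ambient isotopies and finitely many crossing changes among the strands of $e$. Carry the other components along during the isotopies. Each crossing change takes place near an arc, which can be moved off the other components, and we realize it by a blow-up. At the end $e=\gamma$.

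The new handle decomposition is one of $Z\#n\,\bCP$, and in it the 2--handles along $e$ cancel the 1--handles.
\end{proof}

This proposition gives no information about the link that survives the cancellation. To obtain some, we return to $M\cong\#_kS^1\times S^2$. If a framed link $\Lambda\subset M$ contains a cancelling sublink $\beta$, denote by $\Lambda/\beta$ the framed link $\Lambda\setminus\beta$ regarded in $M_\beta\cong S^3$. It is well defined up to isotopy.

\begin{lemma}\label{moves} The sublink $\beta$ remains cancelling, and the class of $\Lambda/\beta$ under $\approx$ is unchanged, when
\begin{enumerate}[(a)]
\item a component of $\Lambda\setminus\beta$ slides over another component of $\Lambda$, or
\item $\Lambda$ is blown up along a disk $\Delta$ that meets $\beta$ in at most one point.
\end{enumerate}
\end{lemma}

\begin{proof}
A slide over a component of $\beta$ is an isotopy in $M_\beta$, and a slide over any other component is a slide in $M_\beta$. This proves (a). In (b), if $\Delta$ misses $\beta$ then it lies in $M_\beta$, and $\Lambda/\beta$ is simply blown up along it.

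Suppose that $\Delta$ meets $\beta$ once. Let $\Lambda'$ be the new link, $\beta'$ the image of $\beta$, and $v=\partial\Delta$ the new component. Twisting a single strand changes only its framing, so $\beta'$ is cancelling. The punctured disk $\Delta$ gives an isotopy in $M_{\beta'}$ from $v$ to a $-1$-framed meridian of $\beta'$. By $(\ast)$, the component $v$ of $\Lambda'/\beta'$ is therefore a $-1$-framed unknot. Blowing it down gives the link $\Lambda'\setminus(\beta'\cup v)$ in $M_{\beta'\cup v}$. On the other hand, blowing down $v$ in $M$ identifies $M_{\beta'\cup v}$ with $M_\beta$ and takes this framed link to $\Lambda\setminus\beta$. Hence $\Lambda'/\beta'$ is a blow-up of $\Lambda/\beta$.
\end{proof}

\begin{proposition}\label{compare} If a framed link $\Lambda\subset M$ contains two disjoint cancelling sublinks $\beta$ and $e$, then $\Lambda/\beta\approx\Lambda/e$.
\end{proposition}

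\begin{proof}
We first make both sublinks dual to $S$. After an ambient isotopy, $e$ is dual to $S$. Take an isotopy of $\beta$ alone to a link dual to $S$. Generically it passes through $e$ finitely many times and ends disjoint from $e$. So $\beta\cup e$ reaches the desired position by ambient isotopies and by crossing changes that involve one strand of $\beta$ and one of $e$. Carry the rest of $\Lambda$ along, and realize each crossing change by a blow-up. Every disk used meets $\beta$ once and $e$ once. Lemma \ref{moves}(b) thus applies to both sublinks, and the classes of $\Lambda/\beta$ and $\Lambda/e$ are unchanged.

Next we clear $S$ of the link $\Lambda_0=\Lambda\setminus(\beta\cup e)$. Join a point of $\Lambda_0\cap S_i$ to the point $\beta_i\cap S_i$ by an arc in $S_i$ whose interior misses $\Lambda$. Sliding over $\beta_i$ along this arc removes the intersection point. By Lemma \ref{moves}(a) neither class changes, so we may assume that $\Lambda_0\cap S=\emptyset$.

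We claim that $\Lambda/\beta$ and $\Lambda/e$ are now isotopic. Let $M|S\cong S^3$ be the result of cutting $M$ along $S$ and capping off with balls. A regular neighborhood of $S_i\cup\beta_i$ is a punctured $S^1\times S^2$. It becomes a 3--ball after surgery on $\beta_i$, and also after cutting and capping along $S_i$. Hence a framed link disjoint from $S\cup\beta$ has the same type in $M_\beta$ as in $M|S$. The same is true with $e$ in place of $\beta$.

Choose an arc $a_i\subset S_i$ from $\beta_i$ to $e_i$. Let $f_i$ be the framed band sum of $\beta_i$ and $e_i$ along the band $a_i\times[-\varepsilon,\varepsilon]$, where the second factor is normal to $S_i$. The link $f=f_1\cup\dots\cup f_k$ misses $S$. Sliding each $e_i$ over $\beta_i$ along this band changes $\Lambda/\beta$ by an isotopy and makes it disjoint from $S\cup\beta$, so we can read it in $M|S$. There $\beta$ is absent, and the parallel copy of $\beta_i$ used in the slide can be pushed back to the position of $\beta_i$. This identifies $\Lambda/\beta$ with $\Lambda_0\cup f\subset M|S$. Sliding each $\beta_i$ over $e_i$ instead identifies $\Lambda/e$ with the same framed link.
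\end{proof}

\section{Cobordisms}\label{sec::cobordisms}

The 1--handles of a ribbon block can now be cancelled in two ways. The link $\beta$ cancels them once the knot is forgotten, and we know what it leaves behind. The link $e$ of Proposition \ref{dual} cancels them in the complement of the knot. Proposition \ref{compare} transfers the information from the first cancellation to the second.

\begin{lemma}\label{absorb} Let $Z=R\cup T$, where $R$ is a ribbon block from $J$ to $K$ and $T$ is a twist cobordism of type $(p,q)$ starting at $K$. Suppose that $Z$ is generated by $J$. Then for all large $n$,
\begin{enumerate}[(a)]
\item $Z\#n\,\bCP$ is a twist cobordism of type $(p,q+n)$, and
\item $Z\#n\,\CP$ is a twist cobordism of type $(p+n,q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (b) is the mirror image of part (a), so we prove (a). Notice that $H_1(Z)\cong\Z$, since $R$ is a homology cobordism. Let $\beta\subset M\setminus J$ be the cancelling link that defines $R$. By Lemma \ref{twist}, $T$ is the trace of a link $c\subset E(K)$ that is isotopic to $U_{p,q}$ in $M_\beta\cong S^3$. Push $c$ off the surgery solid tori of $\beta$. Then $Z$ consists of 1--handles and of 2--handles along $\Lambda=\beta\cup c$, and $\Lambda/\beta=U_{p,q}$.

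Apply Proposition \ref{dual} with $N_0=E(J)$. It gives a link $\Lambda'\subset M\setminus J$ that describes $Z\#n_0\,\bCP$ and contains a sublink $e$ that is dual to $S$ and disjoint from $\beta$. Apart from ambient isotopies, all the moves used are of the kinds listed in Lemma \ref{moves}. Thus $\Lambda'/\beta\approx U_{p,q}$.

Cancel the 1--handles against $e$. This exhibits $Z\#n_0\,\bCP$ as the trace of a framed link $L\subset E(J)$. The cancellation is supported away from the boundary torus, so after filling in a neighborhood of $J$ we see that $L$, as a framed link in $S^3$, is $\Lambda'/e$. By Proposition \ref{compare},
$$L=\Lambda'/e\approx\Lambda'/\beta\approx U_{p,q}.$$
Therefore, for all large $n$, the union of $L$ and $n-n_0$ split $-1$-framed unknots can be changed into some $U_{p,q'}$ by isotopies and slides in $S^3$. Counting components gives $q'=q+n$. The trace of this union is $Z\#n\,\bCP$, and Lemma \ref{twist} finishes the proof.
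\end{proof}

A general annulus has a ribbon block at each end. The lemma cannot be applied at once to the first two pieces of Proposition \ref{normal}, since the relations that make $J$ generate the group may come from the third. We deal with this by copying those relations into the middle piece.

\begin{theorem}\label{cobordisms} Let $Z$ be the exterior of a null-homologous annulus in $X_{p,q}$ from $J$ to $J'$. The following are equivalent.
\begin{enumerate}[(a)]
\item Both $\pi_1(E(J))\to\pi_1(Z)$ and $\pi_1(E(J'))\to\pi_1(Z)$ are onto.
\item For some $n$, the manifold $Z\#n\,\bCP$ is a twist cobordism of type $(p,q+n)$.
\item For some $n$, the manifold $Z\#n\,\CP$ is a twist cobordism of type $(p+n,q)$.
\end{enumerate}
\end{theorem}

\begin{proof}
A twist cobordism is generated by each of its ends and blowing up does not affect fundamental groups. So each of (b) and (c) implies (a). By taking mirror images, it is enough to show that (a) implies (b).

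Write $Z=R\cup T\cup(-R')$ as in Proposition \ref{normal}, and let $\beta'$ be the cancelling link of $R'$, with $l$ components. Blow up with the opposite sign along a meridional disk of each component. The result is the link $\beta''$ obtained from $\beta'$ by raising every framing by one, together with its meridians $m_1,\dots,m_l$ with framing $+1$. Accordingly
$$R'\#l\,\CP=R''\cup T',$$
where $R''$ is the ribbon block defined by $\beta''$, running from $J'$ to some knot $K''$, and $T'$ is the trace of $m_1\cup\dots\cup m_l\subset E(K'')$.

Turned upside down, $R''$ is built on $E(K'')$ from 2--handles along the curves $m_i$ and from 3--handles. Since $R''$ is a homology cobordism, the $m_i$ are null-homologous in $E(K'')$. By $(\ast)$ they form a copy of $U_{l,0}$. Thus $T'$ is a twist cobordism of type $(l,0)$, and
$$Z\#l\,\bCP=Z_0\cup(-R''),\qquad\text{where}\quad Z_0=R\cup T\cup(-T').$$
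Here $T\cup(-T')$ is a twist cobordism of type $(p,q+l)$.

Each $m_i$ bounds the core of a handle in $T'$. So the 2--handles of $-R''$ are attached to $Z_0$ along null-homotopic curves, and $\pi_1(Z_0)\to\pi_1(Z\#l\,\bCP)$ is an isomorphism. It follows that $Z_0$ is generated by $J$. By Lemma \ref{absorb}(a), for some $n_1$ the manifold $T_1=Z_0\#n_1\,\bCP$ is a twist cobordism of type $(p,q+l+n_1)$.

Finally, consider the reversed cobordism
$$-\left(Z\#(l+n_1)\,\bCP\right)=R''\cup(-T_1)$$
from $J'$ to $J$. It is a ribbon block followed by a twist cobordism of type $(q+l+n_1,p)$, and it is generated by $J'$. By Lemma \ref{absorb}(b), its connected sum with $n_2$ copies of $\CP$ is a twist cobordism of type $(q+l+n_1+n_2,p)$ for some $n_2$. Reversing once more proves (b) with $n=l+n_1+n_2$.
\end{proof}

In particular, $J$ can be changed into $J'$ by a sequence of twists with exactly $p$ positive terms if and only if the two knots cobound, in some $X_{p,q}$, a null-homologous annulus whose exterior is generated by each end.

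\section{Monotonicity}\label{sec::proof}

We can now give 4--dimensional descriptions of the signed invariants, and their monotonicity will be a corollary. Call a properly embedded surface a \emph{$\Z$--surface} if its complement has infinite cyclic fundamental group.

\begin{theorem}\label{main} Let $K$ be a knot in $S^3$ and let $Y$ be a closed connected oriented 3--manifold.
\begin{enumerate}[(a)]
\item $t_+(K)$ is the least $p$ such that, for some $q$, the knot $K$ bounds a smooth $\Z$--disk in $B^4\#p\,\bCP\#q\,\CP$. Likewise, $t_-(K)$ is the least $q$ such that this happens for some $p$.
\item $DS_\pm(Y)$ is the least value of $b^\pm(X)$ among smooth simply connected 4--manifolds $X$ with $\partial X=Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
By symmetry we only need to treat $t_+$ and $DS_+$.

For (a), remove a small ball centered on the disk and reverse the orientation. This turns a disk for $K$ in $B^4\#p\,\bCP\#q\,\CP$ into an annulus in $X_{p,q}$ from $K$ to the unknot. The process can be reversed, and it preserves the group of the complement.

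Suppose that $K$ is untied by $p$ positive and $q$ negative twists. The corresponding twist cobordism is generated by the unknot and has $H_1\cong\Z$, so its fundamental group is $\Z$ and we obtain a $\Z$--disk. This is the argument of \cite[Proposition 2.1]{ipt}.

Conversely, let $Z$ be the exterior of a $\Z$--annulus in $X_{p,q}$ from $K$ to the unknot. Since $H_1(Z)\cong\Z$, the annulus is null-homologous. The meridian generates $H_1(Z)=\pi_1(Z)$, so $Z$ is generated by each of its ends. Theorem \ref{cobordisms} provides a sequence of $p$ positive and $q+n$ negative twists that unties $K$.\\

For (b), start with a rational surgery diagram for $Y$ with linking matrix $Q$. Write each non-integral coefficient as $a-1/s$ with $a\in\Z$ and $s<-1$, and expand $s$ as a continued fraction whose terms are at most $-2$. Replacing the coefficient by $a$ and attaching the corresponding chain of unknots gives an integral diagram for $Y$ \cite[Section 5.3]{gompf-stipsicz}. The chains are negative definite, and the new linking matrix is congruent over $\Q$ to the direct sum of their matrices and $Q$. So $Y$ bounds a simply connected 4--manifold whose $b^+$ is the number of positive eigenvalues of $Q$.

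Conversely, let $X$ be simply connected with boundary $Y$. The complement of a ball in $X$ is a cobordism from $S^3$ to $Y$ built with handles of index 1, 2 and 3. Apply Proposition \ref{dual} to the union of the 1-- and 2--handles, which is simply connected. After sums with $\bCP$ the 1--handles disappear. Now turn the decomposition upside down, keeping the orientation of the 4--manifold, and apply the proposition again with $N_0=-Y$. This removes the original 3--handles and introduces only 2--handles. Hence some $X\#n\,\bCP$ is obtained by attaching 2--handles to $B^4$. The attaching link is a surgery diagram for $Y$ with $b^+(X)$ positive eigenvalues.
\end{proof}

Livingston \cite{livingston} showed that a knot of Seifert genus $g$ can be untied by $2g$ twists. For the signed numbers, the Seifert surface can be replaced by any $\Z$--surface.

\begin{cor}\label{genus} If $K$ bounds a smooth connected oriented $\Z$--surface $F\subset B^4$ of genus $g$, then $t_+(K)\leq g$ and $t_-(K)\leq g$. In particular, a knot that bounds a smooth $\Z$--disk in $B^4$ can be untied by positive twists alone, and also by negative twists alone.
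\end{cor}

\begin{proof}
Choose $g$ disjoint curves on $F$ with connected complement. Each has a neighborhood $(S^1\times B^3,S^1\times B^1)$ in $(B^4,F)$. By twisting this parametrization about $B^1$, arrange that $S^1\times\{x\}$ is null-homologous in $B^4\setminus F$ for $x\in\partial B^3\setminus\partial B^1$. Replace each neighborhood by $(D^2\times S^2,D^2\times S^0)$. The surface becomes a disk. The group of its complement is the quotient of $\Z$ by the classes of the curves $S^1\times\{x\}$, and so it is still $\Z$. The ambient manifold is the sum of $B^4$ and $g$ sphere bundles over $S^2$. After one further sum with $\CP$ it is $B^4\#g\,\bCP\#(g+1)\,\CP$, and Theorem \ref{main} gives $t_+(K)\leq g$. Using $\bCP$ gives $t_-(K)\leq g$.
\end{proof}

For example, let $K$ be slice and let $D(K)$ be an untwisted Whitehead double with either clasp. Double a concordance from $K$ to the unknot. The longitude of $K$ is trivial in the group of the original concordance. In the doubled concordance, the group of the pattern therefore factors through the group $\Z$ of the unknot, where the meridian of $K$ is trivial because the winding number is zero. That meridian normally generates the group of the original concordance, so by van Kampen's theorem the doubled concordance has group $\Z$. Thus $D(K)$ can be untied by twists of whichever sign we choose. Sliceness alone would not be enough for this conclusion: by \cite[Corollary 1.3]{ipt}, the positive double $D$ of the right-handed trefoil satisfies $t_+(D\#-D)=t_-(D\#-D)=1$. In particular, $t_\pm$ are not concordance invariants.\\

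Theorem \ref{main} lets us move a sequence of twists across a ribbon concordance in three steps. We replace the twists by a disk, attach the concordance, and convert the new disk back into twists. The last step has a price. Every crossing change in Propositions \ref{dual} and \ref{compare} adds a twist of the sign that is not being counted, and the proof gives no bound on their number. The twists it produces may also involve many strands. For these reasons the argument does not reach $tu$, $DS$ or the unknotting number, except when the signed invariants of the smaller knot or manifold add up to the unsigned one. What it does prove is the following.

\begin{cor}\label{monotone}\leavevmode
\begin{enumerate}[(a)]
\item If there is a ribbon concordance from $J$ to $K$, then
$$t_+(J)\leq t_+(K)\qquad\text{and}\qquad t_-(J)\leq t_-(K).$$
The same holds for any smooth concordance whose exterior is generated by $K$. In particular, if twists of a single sign untie $K$, then twists of that sign untie $J$.
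\item If there is a ribbon rational homology cobordism from $Y_0$ to $Y_1$, where these are closed connected oriented 3--manifolds, then
$$DS_+(Y_0)\leq DS_+(Y_1)\qquad\text{and}\qquad DS_-(Y_0)\leq DS_-(Y_1).$$
\end{enumerate}
\end{cor}

\begin{proof}
The gluings are those of \cite[Section 2]{ipt}. The exterior of a ribbon concordance is built on $E(K)$ from 2-- and 3--handles, so it is generated by $K$. Given any concordance with this property, attach it to a $\Z$--disk for $K$. We get a disk for $J$ in the same 4--manifold. By van Kampen's theorem the group of its complement is a quotient of $\Z$, and its first homology is $\Z$ because a concordance exterior is a homology cobordism. So it is a $\Z$--disk, and (a) follows from Theorem \ref{main}(a).

For (b), let $W$ be the cobordism and let $X$ be simply connected with boundary $Y_1$. The manifold $X\cup(-W)$ has boundary $Y_0$. It is obtained from $X$ by attaching 2-- and 3--handles and hence is simply connected. Its rational intersection form is that of $X$, so Theorem \ref{main}(b) gives both inequalities.
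\end{proof}

\end{document}
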